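\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of asymptotic stability on the center hypersurface
for even solutions of the NLKG when $2\ge p>\frac53$}
\author{Claude}
\date{Autonomous unpublished manuscript}

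\begin{document}
\maketitle

\begin{abstract}
Cuccagna, Maeda, Murgante and Scrobogna proved, for $2\ge p>\frac53$ and
assuming a Fermi Golden Rule, that an even solution of the focusing pure power
Klein--Gordon equation on the line which stays near the soliton converges to it
locally. We give a short, self-contained proof, based on one virial estimate and
one compactness lemma for an ordinary differential equation. It needs no Darboux
transform, resolvent bound, refined profile or Fermi Golden Rule functional. We
also show that the Fermi Golden Rule holds for every $p$ in this range, so that
the assumption can be dropped.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns real solutions, even in $x$, of the focusing nonlinear
Klein--Gordon equation (NLKG)
\begin{equation}\label{eq:nlkg}
\ddot u_1-u_1''+u_1=f(u_1),\qquad f(r)=|r|^{p-1}r,\qquad \tfrac53<p\le 2,
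\end{equation}
where $x\in\R$, dots denote $\partial_t$ and primes denote $\partial_x$. By a
solution we mean a pair $\bm u=(u_1,u_2)=(u_1,\dot u_1)$ in
$C^0([0,\infty),\cH^1)$, with $\cH^1=H^1(\R)\times L^2(\R)$, which satisfies
\eqref{eq:nlkg} in the sense of distributions. The soliton is the static solution
\[
Q=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}}S^s,\qquad\text{where}\quad
s=\frac2{p-1}\in[2,3),\quad S(x)=\sech(x/s).
\]
We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\ip hq=\int_\R hq\,dx$, and
$\|\bm u\|_{\cH^1_{-a}}=\|\sech(ax)\bm u\|_{\cH^1}$.

The soliton is unstable, and the problem is to describe the solutions that
nevertheless remain close to it. They form a center hypersurface. Convergence to
$Q$ on this hypersurface was proved by Krieger et al.\ \cite{KNS} for $p>5$, by
Kowalczyk et al.\ \cite{KMM22} for $p>3$, and by Li and L\"uhrmann \cite{LL} for
the nonlinearity $u_1^2$. The range in \eqref{eq:nlkg} is due to Cuccagna et al.\
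\cite{CMMS}. In the last two papers the linearization has an internal mode, which
is damped through the nonlinear Fermi Golden Rule (FGR) of \cite{Sigal,SW}.

The proof in \cite{CMMS} starts from the large scale virial estimate of
\cite{KMM22}, which leaves a localized error. This error is bounded by further
virial estimates, after an iterated and regularized Darboux transform. The
internal mode is controlled by a refined profile and by the FGR functional of
Kowalczyk and Martel \cite{KM}, and a continuation argument ties the parts
together. Two virial scales, Darboux transforms and an FGR functional are also the
tools of the recent work of Chen et al.\ \cite{CLY} on moving kinks. An
alternative, developed for other equations, is the virial--Kato method of Cuccagna
and Maeda \cite{CM1,CM2}. It bounds the localized error by Kato smoothing and, when
there is an internal mode, keeps the refined profile and the FGR functional.
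Cuccagna et al.\ \cite{CDM} have simplified its linear part by means of direct
resolvent bounds and a Fredholm argument.

We keep the first virial estimate and replace all the other steps by one soft
lemma. Two observations make this possible. First, the virial estimate bounds the
derivative of the radiation on a region of size $A$, and the constant in front of
the localized error does not depend on $A$. After a Fourier transform in time and
a limit $A\to\infty$, one therefore meets only solutions $h$ of an ordinary
differential equation with $h'\in L^2(\R)$, and these are easy to classify.
Second, if $z_2$ is the amplitude of the internal mode, then the radiation and the
monomials $\bar z_2^2$, $|z_2|^2$, $z_2^2$ solve a \emph{linear} system up to small
errors. The FGR says that this system has no embedded eigenvalue, so the same lemma
also gives the damping of $z_2$. The unstable mode needs no separate treatment,
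because it has no real time frequency. The price of compactness is that the
smallness threshold $\delta_0$ below is not explicit.

Several ingredients are borrowed. Section \ref{sec:virial}, including its key
inequality \eqref{eq:power}, is the argument of \cite{KMM22} with a simpler
weight. The idea of closing the virial estimate by linear theory comes from the
virial--Kato method. Removing a localized error by a Fourier transform in time and
an argument by contradiction is classical in the study of limiting absorption and
local energy decay \cite{Agmon,MST}. Quadratic monomials in the internal mode are
used as unknowns in \cite{KMM17}, and the cutoff in Lemma \ref{lem:liouville} is a
stationary version of the one in \cite{KM}. That the decay of the internal mode
compensates for the low regularity of $f$, as in \eqref{eq:taylor}, was observed in
\cite{CMMS}. Recursions between integrals of powers of $\sech$ are used to compute
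FGR constants in \cite{Martel,CM3}. The contributions of this paper are
Lemma \ref{lem:compact}, the way it is applied, and Lemma \ref{lem:FGR}. No result
from the papers above is used without proof.

\subsection{The linearized operator and the main result}

The linearization of \eqref{eq:nlkg} at $Q$ is governed by
\[
L=-\partial_x^2+1-f'(Q)=-\partial_x^2+1-\frac{(s+1)(s+2)}{s^2}\,S^2 .
\]
Its spectrum is well known \cite{CGNT}, but all we need follows from one identity.
Since $s^2(S^m)''=m^2S^m-m(m+1)S^{m+2}$, we have
\begin{equation}\label{eq:LS}
s^2LS^m=(s^2-m^2)S^m+(m-s-1)(m+s+2)S^{m+2}.
\end{equation}
Let $\varphi_0$ and $\varphi_2$ be real multiples, of norm $1$, of $S^{s+1}$ and of
$2sS^{s-1}-(2s+1)S^{s+1}$ respectively. By \eqref{eq:LS},
\[
L\varphi_0=-\nu_0^2\varphi_0,\qquad L\varphi_2=\lambda^2\varphi_2,\qquad
\nu_0=\frac{\sqrt{2s+1}}{s},\qquad \lambda=\frac{\sqrt{2s-1}}{s}.
\]
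Note that $\frac59<\lambda^2\le\frac34$, so that $4\lambda^2>1$. In the coordinates
of \cite{CMMS}, for $\bm z=(z_1,z_2)\in\C^2$ we put
\[
\bm\Phi(\bm z)=\begin{pmatrix}Q\\0\end{pmatrix}
+\Re\left[z_1\begin{pmatrix}1-\im\\(1+\im)\nu_0\end{pmatrix}\right]\varphi_0
+2\Re\left[z_2\begin{pmatrix}1\\ \im\lambda\end{pmatrix}\right]\varphi_2 .
\]
Let $\cH^1_c$ be the space of even pairs in $\cH^1$ whose two components are
orthogonal to $\varphi_0$ and $\varphi_2$. The map
$\bm z\mapsto\bm\Phi(\bm z)-(Q,0)$ is an $\R$-linear bijection onto the real pairs
with components in $\mathrm{Span}\{\varphi_0,\varphi_2\}$. Hence every real even
$\bm u\in\cH^1$ is uniquely of the form $\bm\Phi(\bm z)+\bm\eta$ with
$\bm\eta\in\cH^1_c$.

\begin{theorem}\label{thm:main}
Let $\frac53<p\le2$ and $a>0$. There are $\delta_0,C>0$ with the following
property. If $0<\delta<\delta_0$ and $\bm u$ is an even solution with
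\begin{equation}\label{eq:close}
\sup_{t\ge0}\|\bm u(t)-(Q,0)\|_{\cH^1}<\delta,
\end{equation}
then $\bm u(t)=\bm\Phi(\bm z(t))+\bm\eta(t)$, where
$\bm z\in C^1([0,\infty),\C^2)$ and $\bm\eta\in C^0([0,\infty),\cH^1_c)$ satisfy
\begin{gather}
\int_0^\infty\Big(\|\bm\eta(t)\|_{\cH^1_{-a}}^2+|z_1(t)|^2+|z_2(t)|^4\Big)\,dt
\le C\delta^2,\label{eq:int}\\
\lim_{t\to+\infty}\|\bm\eta(t)\|_{\cH^1_{-a}}=0,\qquad
\lim_{t\to+\infty}\bm z(t)=0.\label{eq:lim}
\end{gather}
\end{theorem}

\begin{remark}
The main theorem of \cite{CMMS} has the same conclusions on the time interval
$[0,\infty)$ of its hypothesis, except that \eqref{eq:int} is replaced by
$\int(\|\bm\eta\|_{\cH^1_{-a}}^2+|\bm z|^4)\,dt\le\epsilon$ for a prescribed
$\epsilon>0$. Since $|z_1|\lesssim\delta$, this follows from \eqref{eq:int} by
decreasing $\delta_0$. That theorem also assumes the FGR, which we prove in
Lemma \ref{lem:FGR}. As in \cite{CMMS}, the construction of the center
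hypersurface plays no role in the proof, and only \eqref{eq:close} is used.
\end{remark}

\subsection{The quadratic term and the Fermi Golden Rule}

Define
\[
N(r)=f(Q+r)-f(Q)-f'(Q)r,\quad G_0=\tfrac12f''(Q)\varphi_2^2,\quad
Ph=h-\ip h{\varphi_2}\varphi_2,\quad G=PG_0 .
\]
Up to constant factors, $Q^{p-2}$ equals $S^{2-s}$ and $Q^{p-3}$ equals $S^{2-2s}$.
Since $|\varphi_2|\lesssim S^{s-1}\lesssim e^{-|x|/2}$, we obtain
\begin{equation}\label{eq:decay}
Q+|\varphi_0|+|\varphi_2|+|G_0|+|G|+Q^{p-3}|\varphi_2|^3\lesssim e^{-|x|/2}.
\end{equation}
For all $r\in\R$ we have $|f(1+r)-1-pr-\frac12p(p-1)r^2|\lesssim|r|^3$. This is
Taylor's formula for $|r|\le\frac12$, and it holds term by term for
$|r|\ge\frac12$. Taking $r=b\varphi_2/Q$ and multiplying by $Q^p$ gives
\begin{equation}\label{eq:taylor}
|N(b\varphi_2)-b^2G_0|\lesssim|b|^3e^{-|x|/2}\qquad\text{for all }b\in\R .
\end{equation}

The next lemma contains the spectral information that we need.

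\begin{lemma}\label{lem:moments}
Let $\mu\in\R$ and let $h\not\equiv0$ be an even solution of $Lh=\mu h$ with at
most polynomial growth. For $m>0$ the numbers $M_m=\ip h{S^m}$ satisfy
\begin{equation}\label{eq:rec}
(m^2-s^2+s^2\mu)\,M_m=(m-s-1)(m+s+2)\,M_{m+2}.
\end{equation}
Moreover, $M_m\ne0$ whenever $m\ge2$ and $m\ne s+1$.
\end{lemma}

\begin{proof}
By the equation, $h''$ and hence $h'$ grow at most polynomially. So we can pair
\eqref{eq:LS} with $h$ and integrate by parts, which gives \eqref{eq:rec}. Suppose
that $M_m=0$ for some $m\ge2$ with $m\ne s+1$. Since $s<3$, none of
$m,m+2,m+4,\dots$ equals $s+1$, and \eqref{eq:rec} gives $M_{m+2j}=0$ for all
$j\ge0$. Thus $\int_0^\infty hS^m\,\omega(S^2)\,dx=0$ for every polynomial
$\omega$, and by the Weierstrass theorem for every $\omega\in C^0([0,1])$. As $S^2$
maps $(0,\infty)$ homeomorphically onto $(0,1)$, this forces $h\equiv0$.
\end{proof}

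For $\mu>1$, every solution of $Lq=\mu q$ is bounded. This follows from Gronwall's
inequality, because $|q'|^2+(\mu-1)|q|^2$ has derivative $-2f'(Q)\Re(\bar qq')$ and
$f'(Q)\in L^1$. Let $g$ be the even solution of $Lg=4\lambda^2g$ with $g(0)=1$. The
FGR assumption of \cite{CMMS} amounts to $\ip{G_0}g\ne0$. It is noted there that it
holds at $p=2$ by \cite{LL}, hence off a discrete set of exponents, and the question
is raised whether it always holds.

\begin{lemma}[Fermi Golden Rule]\label{lem:FGR}
For every $p\in(\frac53,2]$ we have $\ip Gg=\ip{G_0}g\ne0$.
\end{lemma}

\begin{proof}
The equality holds because $\lambda^2\ne4\lambda^2$ implies $\ip{\varphi_2}g=0$.
Apply Lemma \ref{lem:moments} to $h=g$, for which $s^2\mu=8s-4$. It gives
$M_{s+2}\neq0$, and \eqref{eq:rec} with $m=s$ and $m=s+2$ reads
\[
M_s=-\frac{s+1}{2(2s-1)}\,M_{s+2},\qquad M_{s+4}=\frac{6s}{s+2}\,M_{s+2}.
\]
Since $G_0$ is a nonzero multiple of $S^s(2s-(2s+1)S^2)^2$, the number $\ip{G_0}g$
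is a nonzero multiple of
\[
4s^2M_s-4s(2s+1)M_{s+2}+(2s+1)^2M_{s+4}
=2s\left[\frac{(2s+1)(4s-1)}{s+2}-\frac{s(s+1)}{2s-1}\right]M_{s+2}.
\]
The bracket is at least $(4s-1)-(s+1)>0$.
\end{proof}

\section{The two main estimates and the proof of Theorem \ref{thm:main}}

Let $\bm u=\bm\Phi(\bm z)+\bm\eta$ be an even solution satisfying \eqref{eq:close}.
Then $\bm\eta$ is continuous, and $\bm z$ is $C^1$ because
$\bm u\in C^1([0,\infty),L^2\times H^{-1})$. We split off only the internal mode:
\[
u_1=Q+b\varphi_2+v,\qquad v=P(u_1-Q),\qquad b=z_2+\bar z_2,\qquad
\dot b=\im\lambda(z_2-\bar z_2).
\]
By \eqref{eq:close}, $\|(v,\dot v)\|_{\cH^1}+\|v\|_{L^\infty}+|z_2|\lesssim\delta$.
With $n=\ip{N(b\varphi_2+v)}{\varphi_2}$, equation \eqref{eq:nlkg} becomes
\begin{equation}\label{eq:system}
\ddot v+Lv=PN(b\varphi_2+v),\qquad
\dot z_2=\im\lambda z_2-\frac{\im}{2\lambda}\,n .
\end{equation}

We use a fixed weight $\rho$ and a wide weight $\zeta$,
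\[
\rho=e^{-\kappa|x|}\ \text{ with }\ \kappa=\min\{a,\tfrac19\},\qquad
\zeta=e^{-|x|/A},
\]
and we always assume that
\begin{equation}\label{eq:param}
A\ge2/\kappa,\qquad \delta^{p-1}\le A^{-3}.
\end{equation}
In particular $\rho\le\zeta^2$ and $e^{-|x|/3}\le\rho^3$. Implicit constants depend
only on $p$ and $a$. The two quantities to be estimated are
\[
X(t)=\|(\zeta v)'\|,\qquad Y(t)=\big(\|\rho v\|^2+|z_2|^4\big)^{1/2}.
\]
From $\rho|v'|\le|(\zeta v)'|+\rho|v|$ and the Sobolev inequality on $(-1,1)$,
\begin{equation}\label{eq:local}
\|\rho v'\|+|v(0)|\lesssim X+Y .
\end{equation}

We need \eqref{eq:system} in two forms, one for each of the main estimates.

\begin{lemma}\label{lem:forms}
Let $\beta_{-1}=\bar z_2^2$, $\beta_0=2|z_2|^2$ and $\beta_1=z_2^2$. Then
\begin{equation}\label{eq:far}
\ddot v-v''+v=f(v)+E\qquad\text{with}\quad|E|\lesssim\rho^3(|v|+Y),
\end{equation}
and, for $j=-1,0,1$,
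\begin{equation}\label{eq:near}
\begin{gathered}
\ddot v+Lv=(\beta_{-1}+\beta_0+\beta_1)G+R,\qquad
\dot\beta_j=2\im j\lambda\beta_j+R_j,\\
\text{with}\quad\|\rho R\|+|R_j|\lesssim\delta^{p-1}Y .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $1<p\le2$, we have $|f'(r_1)-f'(r_2)|\le p|r_1-r_2|^{p-1}$. Hence
$|\partial_rN(r)|\le p|r|^{p-1}$, and with \eqref{eq:taylor} we get
\[
|N(b\varphi_2+v)-b^2G_0|\lesssim\delta^{p-1}|v|+\delta|z_2|^2\rho^3 .
\]
By \eqref{eq:decay}, this gives $|n|\lesssim Y$, and also
$\|\rho R\|\lesssim\delta^{p-1}Y$ for $R=P(N(b\varphi_2+v)-b^2G_0)$. Since
$b^2=\beta_{-1}+\beta_0+\beta_1$ and $|R_j|\lesssim|z_2||n|\lesssim\delta Y$, we have
proved \eqref{eq:near}.

Next, with $U=Q+b\varphi_2$, the equation in \eqref{eq:far} holds for
\[
E=\big[f(U+v)-f(U)-f(v)\big]+N(b\varphi_2)-n\varphi_2 .
\]
The bracket equals $v\int_0^1(f'(U+\sigma v)-f'(\sigma v))\,d\sigma$. It is bounded
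by $p|U|^{p-1}|v|\lesssim\rho^3|v|$, because of \eqref{eq:decay} and $p-1>\frac23$.
The other two terms are $O(\rho^3Y)$ by \eqref{eq:decay} and \eqref{eq:taylor}.
\end{proof}

\begin{proposition}[Virial estimate]\label{prop:virial}
There is $C_1=C_1(p,a)>0$ such that, for all sufficiently large $A$, under
\eqref{eq:param} and for all $T>0$,
\[
\int_0^TX^2\,dt\le C_1\int_0^TY^2\,dt+C_1A\delta^2 .
\]
\end{proposition}

\begin{proposition}[Local estimate]\label{prop:local}
There is $C_2=C_2(p,a)>0$ such that, for every $\varepsilon>0$ and all
$A\ge A_0(\varepsilon,p,a)$, under \eqref{eq:param} and for all $T\ge3$,
\[
\int_0^TY^2\,dt\le\varepsilon\int_0^TX^2\,dt+C_2A\delta^2 .
\]
\end{proposition}

Below we differentiate in time three quadratic functionals of $(v,\dot v)$, using
\eqref{eq:far}. To justify this, note that $F=f(v)+E$ is continuous in $t$ with
values in $L^2$, and mollify $\ddot v-v''+v=F$ in $x$. Once integrated in time, the
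resulting identities contain only $v,v',\dot v,F$ and bounded weights, so they pass
to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varepsilon=1/(2C_1)$, fix $A$ so large that both propositions apply, and let
$\delta_0=A^{-3/(p-1)}$. Now $A$ depends only on $p$ and $a$. Inserting one
inequality into the other and letting $T\to\infty$, we find
\begin{equation}\label{eq:XY}
\int_0^\infty(X^2+Y^2)\,dt\lesssim\delta^2 .
\end{equation}
By \eqref{eq:far} we have $\|\rho F\|\lesssim Y\lesssim\delta$. Together with
\eqref{eq:local}, this gives
\[
\frac d{dt}\ip{\rho^2v}{\dot v}
=\|\rho\dot v\|^2-\ip{(\rho^2v)'}{v'}+\ip{\rho^2v}{F-v}
=\|\rho\dot v\|^2+O(X^2+Y^2).
\]
Since $|\ip{\rho^2v}{\dot v}|\lesssim\delta^2$, it follows from \eqref{eq:XY} that
the local energy $\cE=\|\rho\dot v\|^2+\|\rho v'\|^2+\|\rho v\|^2$ satisfies
$\int_0^\infty(\cE+|z_2|^4)\,dt\lesssim\delta^2$. Moreover
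\[
\dot\cE=2\ip{\rho^2\dot v}F-2\ip{(\rho^2)'v'}{\dot v}=O(\delta^2),
\]
and $\dot z_2$ is bounded by \eqref{eq:system}. So $\cE+|z_2|^4$ is nonnegative,
Lipschitz and integrable on $[0,\infty)$, and therefore tends to $0$.

Finally, $z_1$ is a fixed $\R$-linear function of $\ip v{\varphi_0}$ and
$\ip{\dot v}{\varphi_0}$, and
\[
\bm\eta=\big(v-\ip v{\varphi_0}\varphi_0,\ \dot v-\ip{\dot v}{\varphi_0}\varphi_0\big).
\]
Since $\sech(ax)\le2\rho$, we get $|z_1|^2+\|\bm\eta\|^2_{\cH^1_{-a}}\lesssim\cE$.
This proves \eqref{eq:int} and \eqref{eq:lim}.
\end{proof}

\section{Proof of Proposition \ref{prop:virial}: the virial estimate}
\label{sec:virial}

Set
\[
\psi(x)=\int_0^x\zeta^2\,dy,\qquad \Lambda=\psi\partial_x+\tfrac12\zeta^2,\qquad
I=\ip{\Lambda v}{\dot v},\qquad w=\zeta v .
\]
Then $|\psi|\le\min\{|x|,A\}$, so $|I|\lesssim A\delta^2$. The operator $\Lambda$ is
antisymmetric. Therefore \eqref{eq:far} and integration by parts give
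\begin{equation}\label{eq:Idot}
\dot I=-\int\big(\zeta^2v'^2+\zeta\zeta'vv'\big)\,dx+\frac{p-1}{2(p+1)}\,W
+\ip{\Lambda v}E,\qquad W=\int\zeta^2|v|^{p+1}\,dx .
\end{equation}
Since $\zeta v'=w'+A^{-1}\sgn(x)w$, the first integral is
\[
\int w'\zeta v'\,dx=X^2+A^{-1}\int\sgn(x)ww'\,dx=X^2-A^{-1}v(0)^2 .
\]
To bound $W$, we use $w'=\zeta v'-A^{-1}\sgn(x)\zeta v$ and integrate by parts on
each half line:
\[
-\int\sgn(x)\,\zeta f(v)\,w'\,dx=\frac{p-1}{p+1}\,\frac WA+\frac2{p+1}|v(0)|^{p+1}.
\]
The left hand side is at most
$\|\zeta f(v)\|X\le\|v\|_{L^\infty}^{(p-1)/2}W^{1/2}X$. Hence
\begin{equation}\label{eq:power}
W\lesssim A^2\delta^{p-1}X^2\le A^{-1}X^2 .
\end{equation}
For the last term of \eqref{eq:Idot}, we use $|\psi|\le|x|\lesssim\rho^{-1}$,
\eqref{eq:far} and \eqref{eq:local}:
\[
|\ip{\Lambda v}E|\lesssim\int\rho^2(|v'|+|v|)(|v|+Y)\,dx\lesssim(X+Y)Y .
\]
Collecting these bounds, and using \eqref{eq:local} for $v(0)$, we obtain
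\[
X^2\le-\dot I+CA^{-1}(X+Y)^2+C(X+Y)Y,\qquad C=C(p,a).
\]
For large $A$, Young's inequality gives $\frac12X^2\le-\dot I+C'Y^2$ with
$C'=C'(p,a)$. It remains to integrate over $[0,T]$. \qed

\section{A Liouville lemma for the stationary equation}

Let $\cV$ be the space of even $h\in H^1_{\rm loc}(\R,\C)$ with $h'\in L^2(\R)$ and
$\ip h{\varphi_2}=0$. The pairing makes sense because $h'\in L^2$ implies
$h=O((1+|x|)^{1/2})$.

\begin{lemma}\label{lem:liouville}
There is $K=K(p,a)\ge1$ such that the following holds. Let $h\in\cV$, $\mu\ge0$ and
$\gamma\in\C$ satisfy $(L-\mu)h=\gamma G$ in the sense of distributions.
\begin{enumerate}
\item[(i)] If $\gamma=0$, then $h=0$.
\item[(ii)] If $\mu=4\lambda^2$, then $\gamma=0$.
\item[(iii)] If $\mu=0$, then $2\|\rho h\|^2\le K|\gamma|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ is smooth, and $h'(0)=0$ since it is even.

Suppose first that $\mu>1$, and let $q$ be any solution of $Lq=\mu q$. Recall that
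$q$ is bounded. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and let
$\chi_\ell=\chi(\cdot/\ell)$. Two integrations by parts give
\[
-h(0)q'(0)=\int_0^\infty q\,(L-\mu)(\chi_\ell h)\,dx
=\int_0^\infty q\,\big(\gamma\chi_\ell G-2\chi_\ell'h'-\chi_\ell''h\big)\,dx .
\]
Since $h\in\cV$, the $L^1$ norms of $\chi_\ell'h'$ and $\chi_\ell''h$ are
$O(\ell^{-1/2})$ as $\ell\to\infty$. Thus
\[
-h(0)q'(0)=\gamma\int_0^\infty qG\,dx .
\]
For $\mu=4\lambda^2$, the choice $q=g$ and Lemma \ref{lem:FGR} give (ii). For
$\gamma=0$, a choice with $q'(0)=1$ gives $h(0)=0$, and so $h=0$. This proves (i)
for $\mu>1$.

Suppose next that $0\le\mu\le1$, $\gamma=0$ and $h\neq0$. Let
$m=s\sqrt{1-\mu}\in[0,s]$. We claim that $M_{m+2}=0$, in the notation of
Lemma \ref{lem:moments}. If $m>0$, this follows from \eqref{eq:rec}, whose left
hand side vanishes. If $m=0$, then $h''=-f'(Q)h$ is integrable. So $h'$ has limits
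at $\pm\infty$, and these vanish because $h'\in L^2$. Hence $\int f'(Q)h\,dx=0$,
that is, $M_2=0$. By Lemma \ref{lem:moments}, the claim forces $m+2=s+1$, which
means $\mu=\lambda^2$. Even solutions of $Lh=\lambda^2h$ are multiples of
$\varphi_2$, and this contradicts $\ip h{\varphi_2}=0$. The proof of (i) is
complete.

By (i), the equation $Lh_*=G$ has at most one solution in $\cV$. If it has one, then
in (iii) we have $h=\gamma h_*$, and we take $K=1+2\|\rho h_*\|^2$. If it has none,
then in (iii) we have $\gamma=0$ and $h=0$, and we take $K=1$.
\end{proof}

\section{Proof of Proposition \ref{prop:local}: compactness at fixed frequency}

For $\tau\in\R$, $h\in\cV\cap H^2(\R)$ and $c=(c_{-1},c_0,c_1)\in\C^3$, let
\[
\cD(\tau,h,c)=\Big\|\rho\Big((L-\tau^2)h-(c_{-1}+c_0+c_1)G\Big)\Big\|^2
+\sum_{j=-1}^1|(\tau-2j\lambda)c_j|^2 .
\]
This measures how far $e^{\im\tau t}(h,c)$ is from solving the linear part of
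\eqref{eq:near}.

\begin{lemma}\label{lem:compact}
Let $\varepsilon>0$ and let $K$ be as in Lemma \ref{lem:liouville}. If $A$ is
sufficiently large, then for all $(\tau,h,c)$ as above
\begin{equation}\label{eq:compact}
\|\rho h\|^2+3K\big(|c_{-1}|^2+|c_1|^2\big)
\le K|c_0|^2+\varepsilon\|(\zeta h)'\|^2+A\,\cD(\tau,h,c).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:compact} fails for some $A_k\to\infty$ and some
$(\tau_k,h_k,c^k)$. By homogeneity we may assume that the left hand side equals
$1$. Then, with $w_k=e^{-|x|/A_k}h_k$,
\[
K|c_0^k|^2\le1,\qquad\|w_k'\|^2\le\varepsilon^{-1},\qquad
\cD(\tau_k,h_k,c^k)\to0 .
\]
The $w_k$ are bounded in $L^2(-1,1)$ and uniformly $\frac12$-H\"older on $\R$. So
$|w_k|\le C(1+|x|)^{1/2}$, with $C$ independent of $k$. Along a subsequence,
$c^k\to c$ and, by the Arzel\`a--Ascoli theorem, $w_k\to h$ locally uniformly, with
$h'\in L^2(\R)$. Then also $h_k\to h$ locally uniformly. Since
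$\rho|h_k|\le C\rho^{1/2}(1+|x|)^{1/2}$, dominated convergence gives
$\rho h_k\to\rho h$ in $L^2$. Therefore $h\in\cV$ and
\begin{equation}\label{eq:limit}
\|\rho h\|^2+3K\big(|c_{-1}|^2+|c_1|^2\big)=1,\qquad K|c_0|^2\le1 .
\end{equation}
Let $\gamma=c_{-1}+c_0+c_1$. Since $\cD(\tau_k,h_k,c^k)\to0$, we have
$\tau_k^2h_k\to Lh-\gamma G$ as distributions, and
$\tau_kc_j^k\to2j\lambda c_j$. As $(h,c)\ne0$, the sequence $\tau_k$ is bounded. For
any limit point $\tau$,
\[
(L-\tau^2)h=\gamma G,\qquad(\tau-2j\lambda)c_j=0\quad(j=-1,0,1).
\]
In particular, at most one $c_j$ is nonzero. We now apply
Lemma \ref{lem:liouville}. If $c_1$ or $c_{-1}$ were nonzero, we would have
$\tau^2=4\lambda^2$ and $\gamma\ne0$, against (ii). So $c_{\pm1}=0$, and
$\|\rho h\|=1$ by \eqref{eq:limit}. Then (i) gives $c_0=\gamma\ne0$, and so
$\tau=0$. But now (iii) gives $2\le K|c_0|^2$, which contradicts \eqref{eq:limit}.
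\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $\theta\in C_c^\infty((0,T),[0,1])$, equal to $1$ on $[1,T-1]$, with
$|\dot\theta|+|\ddot\theta|$ bounded independently of $T\ge3$. By \eqref{eq:near},
the functions $V=\theta v$ and $B_j=\theta\beta_j$ satisfy, for $t\in\R$,
\[
\ddot V+LV-(B_{-1}+B_0+B_1)G=\theta R+2\dot\theta\dot v+\ddot\theta v,\qquad
\dot B_j-2\im j\lambda B_j=\theta R_j+\dot\theta\beta_j .
\]
The right hand sides are continuous and compactly supported in $t$, with values in
$L^2$ and $\C$ respectively. Let
$\widehat V(\tau)=(2\pi)^{-1/2}\int e^{-\im\tau t}V(t)\,dt$, and define
$\widehat B(\tau)\in\C^3$ in the same way. For every $\tau$ we have
$\widehat V(\tau)\in\cV\cap H^1$ and $(L-\tau^2)\widehat V(\tau)\in L^2$, so
$\widehat V(\tau)\in H^2$. The derivatives of $\theta$ are supported in two
intervals of length $1$. Hence Plancherel's theorem and \eqref{eq:near} give
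\[
\int_\R\cD\big(\tau,\widehat V(\tau),\widehat B(\tau)\big)\,d\tau
\lesssim\delta^2+\delta^{2(p-1)}\int_0^TY^2\,dt .
\]
Apply \eqref{eq:compact}, with $\varepsilon/2$ in place of $\varepsilon$, to
$(\tau,\widehat V(\tau),\widehat B(\tau))$. Integrate in $\tau$ and use Plancherel's
theorem again. Since $|\beta_{\pm1}|^2=|z_2|^4$ and $|\beta_0|^2=4|z_2|^4$, we
obtain, by \eqref{eq:param},
\[
\int_0^T\theta^2\big(\|\rho v\|^2+(6K-4K)|z_2|^4\big)\,dt
\le\frac\varepsilon2\int_0^TX^2\,dt+CA\delta^2+CA^{-5}\int_0^TY^2\,dt,
\]
with $C=C(p,a)$. The left hand side is at least
$\int_0^T\theta^2Y^2\,dt=\int_0^TY^2\,dt-O(\delta^2)$. For large $A$ we have
$CA^{-5}\le\frac12$, and absorbing the last term proves the proposition.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 2 (1975),
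151--218.

\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi and T.-P.~Tsai, Spectra of
linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007),
1070--1111.

\bibitem{CLY} G.~Chen, Y.~Li and Z.~Yang, Asymptotic stability of moving kinks with
an internal mode, arXiv:2611.13279.

\bibitem{CDM} S.~Cuccagna, D.~Del Santo and M.~Maeda, The virial--Kato method and
the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony
equation, arXiv:2610.41549.

\bibitem{CM1} S.~Cuccagna and M.~Maeda, The asymptotic stability on the line of
ground states of the pure power NLS with $0<|p-3|\ll1$, arXiv:2404.14287.

\bibitem{CM2} S.~Cuccagna and M.~Maeda, On the asymptotic stability on the line of
ground states of the pure power NLS with $0\le2-p\ll1$, arXiv:2410.01546.

\bibitem{CM3} S.~Cuccagna and M.~Maeda, A note on the Fermi Golden Rule constant for
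the pure power NLS, arXiv:2405.01922.

\bibitem{CMMS} S.~Cuccagna, M.~Maeda, F.~Murgante and S.~Scrobogna, On asymptotic
stability on a center hypersurface at the soliton for even solutions of the
nonlinear Klein--Gordon equation when $2\ge p>\frac53$, \emph{SIAM J. Math. Anal.}
56 (2024); arXiv:2307.16527.

\bibitem{KM} M.~Kowalczyk and Y.~Martel, Kink dynamics under odd perturbations for
$(1+1)$-scalar field models with one internal mode, arXiv:2203.04143.

\bibitem{KMM17} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, Kink dynamics in the
$\phi^4$ model: asymptotic stability for odd perturbations in the energy space,
\emph{J. Amer. Math. Soc.} 30 (2017), 769--798.

\bibitem{KMM22} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, Soliton dynamics for the 1D
NLKG equation with symmetry and in the absence of internal modes, \emph{J. Eur.
Math. Soc.} 24 (2022), 2133--2167.

\bibitem{KNS} J.~Krieger, K.~Nakanishi and W.~Schlag, Global dynamics above the
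ground state energy for the one-dimensional NLKG equation, \emph{Math. Z.} 272
(2012), 297--316.

\bibitem{LL} Y.~Li and J.~L\"uhrmann, Soliton dynamics for the 1D quadratic
Klein--Gordon equation with symmetry, \emph{J. Differential Equations} 344 (2023),
172--202.

\bibitem{Martel} Y.~Martel, Asymptotic stability of small standing solitary waves of
the one-dimensional cubic-quintic Schr\"odinger equation, \emph{Invent. Math.} 237
(2024).

\bibitem{MST} J.~Metcalfe, J.~Sterbenz and D.~Tataru, Local energy decay for scalar
fields on time dependent non-trapping backgrounds, arXiv:1703.08064.

\bibitem{Sigal} I.~M.~Sigal, Non-linear wave and Schr\"odinger equations. I.
Instability of periodic and quasiperiodic solutions, \emph{Comm. Math. Phys.} 153
(1993), 297--320.

\bibitem{SW} A.~Soffer and M.~I.~Weinstein, Resonances, radiation damping and
instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136
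(1999), 9--74.

\end{thebibliography}}

\end{document}
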